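\documentclass[onecolumn,aps,prd,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Upper limit on $\tan\beta$ for a very light $CP$-odd scalar
in the Two-Higgs-Doublet Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A $CP$-odd scalar $A$ lighter than two muons is regarded as allowed in the
type-I two-Higgs-doublet model (THDM) when $\tan\beta$ is large enough. We
show that the LHC bound on $h\to AA$ leaves this particle with a coupling
$A^2F_{\mu\nu}F^{\mu\nu}$ that is independent of $\tan\beta$ and is
essentially fixed by $\alpha$ and the weak scale. If the Universe was once
hotter than $0.32$ GeV, the reaction $\gamma\gamma\to AA$ gives
$\Delta N_{\rm eff}\geq 0.16$--$0.20$ even for a massless $A$, which is above
the nucleosynthesis limit, and it forces a heavier $A$ to decay early. It is
found that $\tan\beta$ is bounded from above, by $2.6\times10^6$ for
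$M_A=0.2$ GeV. Together with laboratory and supernova data, this leaves no
value of $\tan\beta$ for $M_A\lesssim1$ MeV. A weaker upper limit holds for
reheating temperatures as low as $30$ MeV. The only conditions on the scalar
potential concern the self-coupling of $A$.
\end{abstract}

\maketitle

\section{Introduction}

Higgs decays into two very light $CP$-odd scalars were proposed as a collider
signal in Ref.~\cite{dobrescu}. Larios, Tavares-Velasco and Yuan
\cite{lighta,update} then asked whether the two-Higgs-doublet model (THDM) can
contain such a scalar $A$ with $M_A<2m_\mu$, where the open channels are
$e^+e^-$ and $\gamma\gamma$. They found that $M_A=0.2$ GeV was consistent with
the precision data of the time, including the muon $(g-2)$, for $\tan\beta$ of
order one.

Two things have changed since. The observed Higgs boson $h$ does not decay
appreciably into $AA$, so the $hAA$ coupling has to be tuned to a small value
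\cite{bernon}. In addition, meson decays now require very weak couplings of
$A$ to fermions. Of the four usual Yukawa types only type I can provide them,
because there all these couplings are proportional to $\cot\beta$. The type-I
model at large $\tan\beta$ has therefore become the standard setting for a
light and long-lived $A$ \cite{kling,liu,displaced}. Table~\ref{old} lists
representative constraints. Every bound based on the emission of a single $A$
disappears as $\tan\beta\to\infty$, and to our knowledge no upper limit on
$\tan\beta$ has been given for this scenario.

\begin{table}[h]
\caption{Existing constraints on a very light $A$ in the type-I THDM. The last
three rows are translated into $\tan\beta$ in Sec.~\ref{sec:tb}, where the loop
function $X$ is defined.}
\begin{tabular}{ccc}
\hline
Data & Mass & Constraint\\
\hline
$(g-2)_\mu$, as used in Ref.~\cite{update} & $0.2$ GeV &
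$\tan\beta>0.53$--$0.87$\\
Reactor and solar searches \cite{texono,borexino} & $\leq50$ keV &
$\tan\beta>135$\\
$K^+\to\pi^+A$ \cite{na62} & $0.2$ GeV & $\tan\beta\gtrsim600\,|X|$\\
SN 1987A cooling \cite{lella} & $\lesssim10$ MeV &
$2\times10^3\lesssim\tan\beta\lesssim8\times10^6$ excluded\\
\hline
\end{tabular}\label{old}
\end{table}

In this work we derive such a limit. A pair of scalars couples to two photons
through a $W$ loop. For a Goldstone boson this loop would be canceled by $h$
exchange, but the tuning that suppresses $h\to AA$ removes the cancellation.
What is left keeps $A$ close to thermal equilibrium until the QCD crossover,
whatever the value of $\tan\beta$. We assume that there are no further new
particles, and that the expansion is standard below a reheating temperature
$T_R$.

Several ingredients are known. The amplitude for the annihilation of
weak-scale inert scalars into photons was computed in Ref.~\cite{gustafsson},
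and a stable light inert scalar that starts in equilibrium is known to be
overabundant \cite{honorez}. The operator $\phi^2F^2$ with a free coefficient
has been studied in connection with supernovae \cite{olive}, freeze-in
\cite{cox} and dark radiation \cite{banerjee}. The idea of constraining a
particle through its unavoidable production at low temperature is taken from
Refs.~\cite{langhoff,deramo}. What we add is that the THDM fixes the
coefficient of this operator, that the resulting dark radiation exceeds the
present limit, and that the abundance has a lower bound which survives the
self-interactions of $A$.

\section{Allowed range for $M_A$ and $\tan\beta$}

\subsection{The $AA\gamma\gamma$ coupling}

We consider the $CP$-conserving model with a softly broken $Z_2$ symmetry, in
the basis where only $\Phi_1$ has a vacuum value, $v=246$ GeV. The potential is
\begin{eqnarray}
V&=&m_1^2|\Phi_1|^2+m_2^2|\Phi_2|^2+\frac{\Lambda_1}{2}|\Phi_1|^4
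+\frac{\Lambda_2}{2}|\Phi_2|^4+\Lambda_3|\Phi_1|^2|\Phi_2|^2\nonumber\\
&&+\Lambda_4|\Phi_1^\dagger\Phi_2|^2
+\frac{\Lambda_5}{2}\left[(\Phi_1^\dagger\Phi_2)^2+{\rm h.c.}\right].
\end{eqnarray}
We have omitted the terms odd in $\Phi_2$. Like the Yukawa couplings of
$\Phi_2$ they are of order $\cot\beta$, so they change an amplitude with two
$A$'s only at order $\cot^2\beta$. With
$\Lambda_A=\Lambda_3+\Lambda_4-\Lambda_5$, the masses are
\begin{equation}
M_h^2=\Lambda_1v^2,\qquad M_A^2=m_2^2+\frac{\Lambda_Av^2}{2},\qquad
M_{H^+}^2=M_A^2+\frac{(\Lambda_5-\Lambda_4)v^2}{2}.
\end{equation}
Denote $\epsilon=\Lambda_A/\Lambda_1$. Then
$\Gamma(h\to AA)=\epsilon^2M_h^3/(32\pi v^2)=0.32\,\epsilon^2$ GeV. At the
values of $\tan\beta$ of interest $A$ leaves the detector, and the limit
${\rm BR}(h\to{\rm invisible})<0.107$ \cite{atlas} gives
\begin{equation}
|\epsilon|<0.04. \label{eps}
\end{equation}

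At energies well below $M_W$, the leading operator for $\gamma\gamma\to AA$ can
be obtained with $A$ held constant. According to the low-energy theorem
\cite{let}, a background that shifts the masses $M_i$ of heavy charged
particles induces
\begin{equation}
{\cal L}=\frac{\alpha}{16\pi}F_{\mu\nu}F^{\mu\nu}\sum_ib_i\,\delta\ln M_i^2,
\label{let}
\end{equation}
where $b_i=-7$ for the $W$, $1/3$ for $H^+$, and $\frac43N_cQ^2$ for a fermion.
We set $\Phi_1^0=\phi/\sqrt2$ and $\Phi_2^0=iA/\sqrt2$, and neglect $M_A^2$ in
comparison with weak-scale masses. Minimizing $V$ with respect to $\phi$, which
accounts for $h$ exchange, gives $\phi^2=v^2-\epsilon A^2$. Since
$M_W^2\propto\phi^2+A^2$ and $m_f^2\propto\phi^2$,
\begin{equation}
\delta\ln M_W^2=(1-\epsilon)\frac{A^2}{v^2},\qquad
\delta\ln m_f^2=-\epsilon\frac{A^2}{v^2}.
\end{equation}
In the same background the mass matrix of the charged scalars is
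\begin{equation}
\frac{\Lambda_5-\Lambda_4}{2}
\begin{pmatrix}A^2&i\phi A\\-i\phi A&\phi^2\end{pmatrix}
+\begin{pmatrix}0&0\\0&\bar\Lambda A^2/2\end{pmatrix},
\qquad\bar\Lambda=\Lambda_2-\epsilon^2\Lambda_1 .
\end{equation}
To order $A^2$ one eigenvalue vanishes and belongs to the Goldstone boson. The
other equals the trace, so that
\begin{equation}
\delta\ln M_{H^+}^2=\left(1-\epsilon+\frac{\bar\Lambda v^2}{2M_{H^+}^2}\right)
\frac{A^2}{v^2}.
\end{equation}
Inserting these shifts in Eq.~(\ref{let}) we obtain
\begin{equation}
{\cal L}=\frac C8A^2F_{\mu\nu}F^{\mu\nu},\qquad C=\frac{\alpha\,b}{2\pi v^2},
\qquad b=-\frac{20}{3}(1-\epsilon)+\frac{\bar\Lambda v^2}{6M_{H^+}^2}
-\epsilon\,b_f . \label{b}
\end{equation}
Here $b_f$ is the sum over fermions. It receives $16/3$ from $t$, $b$, $c$ and
$\tau$, and an energy-dependent term of at most similar size from the lighter
ones.

This result can be checked in two ways. If $V$ is invariant under the rotation
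$e^{i\theta\sigma_1}$ of $(\Phi_1,\Phi_2)$, then
$\Lambda_1=\Lambda_2=\Lambda_A$ and $A$ is a Goldstone boson. In that case
$\epsilon=1$ and $\bar\Lambda=0$, and the bosonic part of $b$ vanishes as it
must. For $\epsilon=0$ one can also work in the unitary gauge. The $WWAA$
vertex gives $-7$, and the $H^+H^-AA$ vertex gives
$\Lambda_2v^2/(6M_{H^+}^2)$. Eliminating the $W$ from the $W^\pm H^\mp A$
vertex multiplies the kinetic term of $H^+$ by $1-A^2/v^2$, which supplies the
remaining $1/3$.

By Eq.~(\ref{eps}), the terms in $\epsilon$ change $b$ by less than $0.3$. We
will assume
\begin{equation}
10^{-2}\lesssim\Lambda_2\leq8M_{H^+}^2/v^2, \label{cond}
\end{equation}
whose upper end guarantees $|b|\geq5$. Tree-level unitarity requires
$\Lambda_2\leq8\pi/3$ \cite{kanemura}, so this end is automatic for
$M_{H^+}\geq252$ GeV. The lower end lets the scalars thermalize among
themselves. Their quartic vertex is $\lambda=3\Lambda_2$, and the rate of
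$AA\leftrightarrow AAAA$ in a relativistic gas, of order $\lambda^4T/(4\pi)^5$,
then exceeds the expansion rate at $T<1$ GeV by a factor of $10^6$ or more.
Values of $\Lambda_2$ above this range are discussed in Sec.~\ref{sec:all}. For
the reference value $b=-20/3$ we have $|C|=1.277\times10^{-7}$ GeV$^{-2}$.

\subsection{Production rate}

Summed over helicities, the squared amplitude for $\gamma\gamma\to AA$ is
$C^2\hat s^2/2$. We use Boltzmann statistics in the collision term, which
underestimates the production. The number of reactions per unit volume and time
is then
\begin{equation}
\gamma(T)=\frac{C^2}{64\pi}\int d\Pi_1d\Pi_2\,e^{-(E_1+E_2)/T}\,\hat s^2,
\end{equation}
where $d\Pi=d^3p/[(2\pi)^32E]$ refers to the scalars and
$\hat s=2M_A^2+2p_1\cdot p_2$. Let $u^\mu$ be the velocity of the plasma, and
let the Bessel functions $K_n$ have argument $y=M_A/T$. The moments
\begin{equation}
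\int d\Pi\,e^{-E/T}\{1,\;p^\mu,\;p^\mu p^\nu\}=\frac{M_AT}{4\pi^2}
\{K_1,\;M_AK_2u^\mu,\;M_A^2K_3u^\mu u^\nu-M_ATK_2g^{\mu\nu}\},
\end{equation}
together with $4K_2/y=K_3-K_1$, give
\begin{equation}
\gamma(T)=\frac{C^2M_A^6T^2}{1024\pi^5}\left(5K_1^2+8K_2^2+3K_3^2\right)
\;\xrightarrow{\,M_A\to0\,}\;\frac{3C^2T^8}{16\pi^5}. \label{gamma}
\end{equation}
The power delivered to the scalars per unit volume is $Q(T)=T^2d\gamma/dT$.
A mass only closes phase space, so $\gamma/T^8$ increases with $T$ and
$Q\geq8T\gamma$. On average, each scalar is thus produced with an energy of at
least $4T$.

The entropy density of the plasma is $s=2\pi^2g_sT^3/45$, and the expansion
rate is ${\cal H}=1.66\sqrt{g_\rho}\,T^2/M_{\rm Pl}$. The recurrence relations
of the Bessel functions imply
\begin{equation}
\frac{d}{dy}\left[y^3(K_3^2-K_1^2)\right]=-y^2\left(5K_1^2+8K_2^2+3K_3^2\right),
\end{equation}
so the yield $Y_P=\int dt\,2\gamma/s$ produced below a temperature
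$T_0\leq T_R$ can be integrated in closed form:
\begin{equation}
Y_P\geq\frac{111}{g_s\sqrt{g_\rho}}\left(\frac{3b}{20}\right)^2
\left(\frac{T_0}{\rm GeV}\right)^3F\!\left(\frac{M_A}{T_0}\right),\qquad
F(y)=\frac{y^6}{64}\left(K_3^2-K_1^2\right). \label{yield}
\end{equation}
This is a lower bound because $g_s$ and $g_\rho$ are evaluated at $T_0$, where
they are largest. For later use, $F(0)=1$, $F(0.67)=0.89$ and
$F(7.04)=6.7\times10^{-4}$.

\subsection{Dark radiation}

Suppose first that $M_A$ is negligible. The scalars form a gas of temperature
$T'\leq T$ and energy density $\rho_A=\pi^2T'^4/30$. The net power that it
receives is an integral of $e^{-E/T}-e^{-E/T'}$, where $E$ is the energy of the
pair, multiplied by four Bose factors larger than one. Hence
\begin{equation}
\dot\rho_A+4{\cal H}\rho_A\geq\frac{3C^2}{2\pi^5}\left(T^9-T'^9\right).
\end{equation}
Reactions that we have left out, including those due to the Yukawa couplings,
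can only bring $T'$ closer to $T$. In units of one neutrino species the energy
density is $\Delta=\Delta_{\rm eq}(T'/T)^4$, with
$\Delta_{\rm eq}=\frac47(10.75/g_s)^{4/3}$. In terms of the scale factor
$R\propto s^{-1/3}$,
\begin{equation}
\frac{d\Delta}{d\ln R}\geq P\left[1-\left(\frac{\Delta}{\Delta_{\rm eq}}
\right)^{9/4}\right],\qquad
P=\frac{45C^2T^5}{\pi^7{\cal H}}\Delta_{\rm eq}
=1787\left(\frac{3b}{20}\right)^2\left(\frac{T}{\rm GeV}\right)^3
\frac{\Delta_{\rm eq}}{\sqrt{g_\rho}}. \label{ode}
\end{equation}
For $b=-20/3$, the ratio $P/\Delta_{\rm eq}$ drops below one only at
$T\simeq140$ MeV. By then most of the entropy of the quarks and gluons has been
released.

Equation~(\ref{ode}) can be bounded without numerical integration. We take
$g_\rho$ and $g_s$ from the lattice table of Ref.~\cite{borsanyi}, interpolate
them by power laws, and divide the evolution at temperatures
$T_0>T_1>\cdots$. In the step from $T_k$ to $T_{k+1}$ we have
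$\Delta_{\rm eq}\geq\Delta_{{\rm eq},k}$. As long as
$\Delta<\Delta_{{\rm eq},k}$, the bracket in Eq.~(\ref{ode}) is therefore at
least $1-(\Delta/\Delta_{{\rm eq},k})^2$, and once $\Delta$ passes this value
it cannot fall back. Moreover $P$ is a power of $R$ within the step, so its
average over $\ln R$ is at least $\sqrt{P_kP_{k+1}}$. It follows that
\begin{equation}
\Delta_{k+1}\geq\Delta_{{\rm eq},k}\tanh\left({\rm artanh}
\frac{\Delta_k}{\Delta_{{\rm eq},k}}+w_k\right),\qquad
w_k=\frac{\sqrt{P_kP_{k+1}}}{3\Delta_{{\rm eq},k}}\ln\frac{s_k}{s_{k+1}} .
\label{rec}
\end{equation}
Table~\ref{steps} shows this recursion, starting with no scalars at all at
$T_0=316$ MeV. The effect of the scalars on ${\cal H}$ is about $1\%$ and has
been neglected.

\begin{table}[h]
\caption{Lower bounds on $\Delta$ from Eq.~(\ref{rec}). The degrees of freedom
in the rows marked with an asterisk are interpolated. The values of $P$ and $w$
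refer to $|b|=20/3$, and are to be multiplied by $9/16$ for $|b|=5$.}
\begin{tabular}{lccccccc}
\hline
$\log_{10}(T/{\rm MeV})$ & $g_\rho$ & $g_s$ & $\Delta_{\rm eq}$ & $P$ & $w$ &
$\Delta$ ($|b|=20/3$) & $\Delta$ ($|b|=5$)\\
\hline
2.50     & 53.04 & 50.66 & 0.0723 & 0.561 & 1.641 & 0     & 0\\
2.40     & 47.83 & 45.07 & 0.0845 & 0.346 & 1.125 & 0.067 & 0.053\\
2.30$^*$ & 37.78 & 35.36 & 0.1168 & 0.270 & 0.338 & 0.082 & 0.074\\
2.25$^*$ & 33.58 & 31.32 & 0.1373 & 0.238 & 0.254 & 0.098 & 0.086\\
2.20     & 29.84 & 27.74 & 0.1615 & 0.210 & 0.237 & 0.112 & 0.097\\
2.15     & 24.07 & 22.83 & 0.2093 & 0.215 & 0.138 & 0.129 & 0.109\\
2.10$^*$ & 21.69 & 20.78 & 0.2373 & 0.182 & 0.103 & 0.145 & 0.121\\
2.05$^*$ & 19.54 & 18.91 & 0.2691 & 0.154 & 0.077 & 0.160 & 0.131\\
2.00     & 17.61 & 17.21 & 0.3051 & 0.130 & 0.080 & 0.173 & 0.139\\
1.90$^*$ & 16.53 & 16.16 & 0.3318 & 0.073 & 0.042 & 0.188 & 0.150\\
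1.80$^*$ & 15.52 & 15.18 & 0.3607 & 0.041 & 0.032 & 0.198 & 0.156\\
1.60     & 13.68 & 13.39 & 0.4264 & 0.013 &       & 0.206 & 0.161\\
\hline
\end{tabular}\label{steps}
\end{table}

For $T_R\geq0.32$ GeV we thus find
\begin{equation}
\Delta N_{\rm eff}\geq0.20\quad(b=-20/3),\qquad
\Delta N_{\rm eff}\geq0.16\quad(|b|\geq5). \label{neff}
\end{equation}
Had $A$ decoupled at a few GeV or above, together with the heavy scalars, it
would contribute less than $0.05$ and would be allowed.

Big-bang nucleosynthesis (BBN) alone, with the recent helium measurement, gives
$N_\nu=2.941\pm0.092$, or $\Delta N_\nu<0.151$ at the $95\%$ C.L.
\cite{yeh}. The two values in Eq.~(\ref{neff}) lie $2.9\sigma$ and $2.4\sigma$
above the measurement. This rules out any $A$ with $M_A<10$ keV that survives
through BBN, including a massless one. A combination with data on the cosmic
microwave background (CMB) gives $\Delta N_{\rm eff}<0.107$ for free-streaming
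radiation \cite{goldstein}. We do not rely on that stronger limit, since our
gas interacts with itself and need not be relativistic at recombination.

\subsection{Relic abundance}

For $M_A\geq10$ keV it is the number of scalars that matters. Once the gas is
nonrelativistic, the reaction $AAAA\to AA$ reduces this number
\cite{cannibal,arcadi}. We now bound the depletion for all
$\Lambda_2\leq8\pi/3$. Let $n$ and $s_A$ be the number and entropy densities of
the gas, and denote $Y=n/s$ and $S=s_A/s$. Decays are left out until the next
subsection.

Self-interactions cannot lower $S$, and they lower $Y$ only when the chemical
potential of the gas is positive. At fixed $n$, the entropy per particle is
then below its value at zero chemical potential,
\begin{equation}
\frac{s_A}{n}\leq\frac{xK_3(x)}{K_2(x)},\qquad\mbox{where}\qquad
\frac{n}{M_A^3}=\frac{K_2(x)}{2\pi^2x}.
\end{equation}
For $x\leq17$, that is for $n\geq4.2\times10^{-11}M_A^3$, this ratio is at most
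$19.6$. At lower densities the reaction has stopped. Indeed, its ten tree
diagrams add up at threshold to $\lambda^2(4/8-6/4)/M_A^2$, so that
\begin{equation}
\frac{|\dot n|}{n}=\frac{\sqrt3\,\lambda^4n^3}{6144\pi M_A^8}
\leq2.7\times10^{-30}M_A
\end{equation}
for $\lambda\leq8\pi$. On the other hand
${\cal H}\geq(8\pi M_An/3)^{1/2}/M_{\rm Pl}$. For $M_A\geq10$ keV the ratio of
the two rates is below $0.18$ and decreases as $R^{-15/2}$, so less than $3\%$
of the remaining scalars are lost. Apart from this loss, $Y\geq S/19.6$
whenever $Y$ is decreasing. A thermalized gas that retains an entropy $S$ must
therefore retain
\begin{equation}
Y>S/21. \label{SY}
\end{equation}

It remains to bound $S$. Exchange of energy with the plasma lowers it only if
$T'>T$, that is, only if $S$ exceeds the equilibrium value
$S_{\rm eq}=45y^3K_3(y)/(4\pi^4g_s)$. We follow the gas down to a temperature
$T_f$ at which $S_{\rm eq}$ is still large enough. Below $T_f$, annihilation
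reduces the population at most by a factor $1+L$, where $L$ is the value of
$Ys\langle\sigma v\rangle/{\cal H}$ at $T_f$.\footnote{If the reactions
$AA\leftrightarrow AAAA$ stop above $T_f$, the same reasoning applies directly
to $Y$ and gives a larger result. The absorption of a single scalar has a rate
proportional to $\cot^2\beta$, and is negligible below $T_f$ in the ranges of
$\tan\beta$ that we exclude.} We take $|b|=5$, the least favorable value, and
distinguish three cases.

For $T_R\geq0.32$ GeV and $M_A\leq50$ MeV, Table~\ref{steps} applies down to
$T=158$ MeV with mass corrections of $3\%$ at most. There
$S=(7\Delta/4)^{3/4}/10.75$, which gives $S>0.023$. The equilibrium value stays
above this number down to $T_f=M_A/3.5$. At that point the muon and pion
channels are closed, $\langle\sigma v\rangle\simeq C^2M_A^2/(8\pi)$, and
$L<0.01$.

For $T_R\geq0.32$ GeV and $50\ {\rm MeV}<M_A<2m_\mu$ we use the second law. The
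gas gains at least the entropy $\delta Q/T$ lost by the plasma, which amounts
to at least four units for each scalar produced. Equation~(\ref{yield}) with
$T_0=316$ MeV gives $4Y_P\geq0.019$. While $S<4.6\times10^{-3}$ we have
$T'\lesssim0.7\,T$ during the production, and the reverse reaction returns less
than $5\%$ of the energy. Hence $S$ does reach $4.6\times10^{-3}$, and it keeps
this value down to $T_f=M_A/6$. Annihilation through $h$ exchange now has to be
included, with
\begin{equation}
\sigma v\simeq\frac{2\epsilon^2}{v^2}\,
\frac{\Gamma_h(\sqrt{\hat s})}{\sqrt{\hat s}},
\end{equation}
where $\Gamma_h$ is the width of a Higgs boson of mass $\sqrt{\hat s}$. For
$\sqrt{\hat s}<0.6$ GeV, the muon and lowest-order pion channels give
$\Gamma_h/\sqrt{\hat s}<2\times10^{-8}$. Rescattering enhances the pion width
by a factor of a few \cite{winkler}, and we allow for $9\times10^{-8}$. Then
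$\langle\sigma v\rangle<5\times10^{-15}$ GeV$^{-2}$. With $Y=5.3\times10^{-4}$
and $s/{\cal H}\leq4.1\times10^{17}$ GeV this gives $L\leq1.1$, which leaves
$S\geq2.2\times10^{-3}$. By Eq.~(\ref{SY}), these first two cases yield
\begin{equation}
Y>10^{-3}\quad(10\ {\rm keV}\leq M_A\leq50\ {\rm MeV}),\qquad
Y>10^{-4}\quad(50\ {\rm MeV}<M_A<2m_\mu). \label{Y}
\end{equation}

Finally, suppose only that $T_R\geq30$ MeV, and take $T_0=30$ MeV, where
$g_s,g_\rho<13$. The population given by Eq.~(\ref{yield}) is far below
equilibrium while it is being produced, so annihilation is negligible and
$S\geq4Y_P$. At any moment either $Y$ grows at least as fast as $Y_P$, or it is
being depleted and $Y\geq S/19.6$. Hence $Y>Y_P/6$. The observed dark matter
corresponds to $M_AY=0.437$ eV \cite{planck}. In that unit,
\begin{equation}
\xi\equiv\frac{M_AY}{0.437\ {\rm eV}}>13.7\,\frac{M_A}{\rm MeV}\,
F\!\left(\frac{M_A}{30\ {\rm MeV}}\right)>1.9
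\qquad(2m_e<M_A<2m_\mu). \label{xi}
\end{equation}

\subsection{Bounds on the lifetime}

Equations~(\ref{Y}) and (\ref{xi}) all give $\xi>1.9$, and such a population
has to disappear early. If the lifetime is $\tau\geq10^{14}$ s, a fraction of
at least $0.88$ is present at recombination and exceeds the dark matter
density, which is measured to $1\%$ \cite{planck}.

For $10^7\ {\rm s}\leq\tau\leq10^{14}$ s the decays distort the CMB spectrum
\cite{husilk}. In the radiation era
$\rho_A/\rho_\gamma\simeq10^{-6}\,\xi\,(t/{\rm s})^{1/2}e^{-t/\tau}$. We count
only the decays between the redshifts $10^6$ and $10^4$, for which more than
$80\%$ of the distortion survives. With times in seconds,
\begin{equation}
\frac{\delta\rho_\gamma}{\rho_\gamma}\geq0.8\times10^{-6}\,\xi
\int_{2.4\times10^7}^{2\times10^{11}}\frac{dt}{\tau}\,\sqrt t\,e^{-t/\tau}
\geq4\times10^{-4}\,\xi .
\end{equation}
The measured limit is $6\times10^{-5}$ \cite{firas}. Therefore
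\begin{equation}
\tau<10^7\ {\rm s}. \label{tau1}
\end{equation}

For shorter lifetimes the decays heat the photons relative to the neutrinos
\cite{cadamuro}. At neutrino decoupling, photons and electrons carry $22/43$ of
the entropy. Each later decay adds at least $M_A/T$. The inequalities
${\cal H}\leq2/(3t)$ and ${\cal H}\geq1.66\sqrt2\,T^2/M_{\rm Pl}$ imply
$T\leq1.51\,(t/{\rm s})^{-1/2}$ MeV. The relative increase of the photon
entropy is thus
\begin{equation}
\delta\geq\frac{43}{22}M_AY\int_{1\,{\rm s}}^\infty\frac{dt}{\tau}\,
\frac{e^{-t/\tau}}{T}\geq\frac{M_AY}{\rm MeV}\left(\frac{\tau}{\rm s}
\right)^{1/2}\qquad(\tau\geq3\ {\rm s}).
\end{equation}
The CMB would then measure $N_{\rm eff}=3.044\,(1+\delta)^{-4/3}$. A value
$\delta>0.2$ means $N_{\rm eff}<2.39$, which is $3.5\sigma$ below the result
$2.99\pm0.17$ of Ref.~\cite{planck}. For $T_R\geq0.32$ GeV, Eq.~(\ref{Y}) then
requires, in addition to Eq.~(\ref{tau1}),
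\begin{equation}
\tau<\left(\frac{0.2\ {\rm GeV}}{M_A}\right)^2{\rm s}\quad
(M_A\leq50\ {\rm MeV}),\qquad
\tau<\left(\frac{2\ {\rm GeV}}{M_A}\right)^2{\rm s}\quad
(M_A>50\ {\rm MeV}). \label{tau2}
\end{equation}

\subsection{Bounds on $\tan\beta$}\label{sec:tb}

The partial widths of $A$ are
\begin{equation}
\Gamma_{ee}=\frac{m_e^2\cot^2\beta}{8\pi v^2}\sqrt{M_A^2-4m_e^2},\qquad
\Gamma_{\gamma\gamma}=\frac{\alpha^2M_A^3\cot^2\beta}{64\pi^3v^2}\,|c_\gamma|^2 .
\end{equation}
In the type-I model the anomaly cancels within each generation. What remains is
the mixing with the pion and the mass dependence of the lepton loops,
\begin{equation}
c_\gamma=\frac{M_A^2}{m_\pi^2-M_A^2}+\sum_{\ell=e,\mu}
\left(1-\frac{\arcsin^2\sqrt{r_\ell}}{r_\ell}\right),\qquad
r_\ell=\frac{M_A^2}{4m_\ell^2},
\end{equation}
up to terms of order $M_A^2/m_\eta^2$. The cancellation is not protected beyond
one loop. We expect a constant remainder of a few times $10^{-2}$, and allow
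for a shift of $c_\gamma$ by $0.1$.

For $M_A>2m_e$, a limit $\tau<\tau_{\max}$ becomes
\begin{equation}
\tan\beta<1.61\times10^4\left[\frac{\tau_{\max}}{\rm s}\,
\frac{\sqrt{M_A^2-4m_e^2}}{\rm MeV}\,\frac{1}{B_{ee}}\right]^{1/2},
\label{tb}
\end{equation}
where $B_{ee}={\rm BR}(A\to e^+e^-)$. This branching ratio equals $0.89$ at
$M_A=0.1$ GeV and $0.80$ at $0.2$ GeV. It is small only close to $M_A=m_\pi$, a
region that we leave aside. Numerical values are given in Table~\ref{new}.

For $M_A<2m_e$ the lifetime is
$\tau=1.5\times10^{-3}\,({\rm MeV}/M_A)^3\tan^2\beta/|c_\gamma|^2$ s. Since
$|c_\gamma|<1.6$, Eq.~(\ref{tau2}) excludes $\tan\beta>10^5$ for all masses
between $10$ keV and $2m_e$. For $M_A\leq50$ keV we have
$|c_\gamma|\lesssim0.1$, and any $\tan\beta>135$ gives $\tau>2\times10^7$ s.
This is excluded by Eq.~(\ref{tau1}) above $10$ keV, and by Eq.~(\ref{neff})
below.

We now combine these limits with the known bounds at smaller $\tan\beta$. The
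electron and isovector nucleon couplings are
\begin{equation}
g_e=\frac{m_e}{v}\cot\beta=2.1\times10^{-6}\cot\beta,\qquad
g_3=\frac{g_Am_N}{v}\cot\beta=4.8\times10^{-3}\cot\beta .
\end{equation}
For masses below $1$ MeV, a reactor search gives $|g_eg_3|<1.3\times10^{-10}$
\cite{texono}, or $\tan\beta>8$. Borexino gives
$|g_eg_3|\leq5.5\times10^{-13}$ provided that the scalars escape from the Sun
\cite{borexino}, as they do for $\tan\beta>5$. Hence $\tan\beta>135$, and no
value of $\tan\beta$ is left for $M_A\leq50$ keV.

According to Ref.~\cite{lella}, SN 1987A excludes nucleon couplings above about
$10^{-9}$ for masses below about $1$ MeV. This corresponds to
$\tan\beta\lesssim5\times10^6$. That analysis sets the neutron coupling to
zero, whereas here it is nearly opposite to the proton coupling, so the
translation holds only up to a factor of order one. As the excluded range
overlaps with ours by a factor of $50$, the exclusion for all $\tan\beta$
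extends to $M_A\simeq1$ MeV.

At $M_A=0.2$ GeV a lower bound comes from $K^+\to\pi^+A$. The top loop induces
\cite{hallwise,freytsis,kling}
\begin{equation}
{\cal L}=\frac{m_t^2V_{ts}^*V_{td}}{16\pi^2v^3}\,X\cot\beta\;
\partial_\mu A\,\bar s\gamma^\mu P_Ld+{\rm h.c.},
\end{equation}
where $X$ is the function called $X_1$ in Ref.~\cite{freytsis}. For
$m_t=163$ GeV it equals $2.7$, $1.7$ and $0.5$ at $M_{H^+}=100$, $200$ and
$400$ GeV, and it changes sign near $530$ GeV. The part proportional to
${\rm Im}(V_{ts}^*V_{td})$, of magnitude $1.4\times10^{-4}$, cannot be canceled
by the nearly real charm and long-distance terms. By itself it gives
${\rm BR}(K^+\to\pi^+A)=1.7\times10^{-5}X^2\cot^2\beta$. The limit
$5\times10^{-11}$ for $\tau>5$ ns \cite{na62} then requires
$\tan\beta\gtrsim600\,|X|$. Shorter lifetimes, which correspond to
$\tan\beta<20$, are covered by the searches for visible decays collected in
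Ref.~\cite{kling}.

\section{Overall picture of the THDM with a light $A$}\label{sec:all}

Of the remaining parameters, $M_H$ does not enter Eq.~(\ref{b}), and the mixing
of the $CP$-even scalars enters only at order $\cot^2\beta$. The $\rho$
parameter still favors $M_H\sim M_{H^+}$ \cite{lighta}. The charged scalar
lowers the $h\to\gamma\gamma$ rate by about $10\%$ \cite{bernon}, an
independent test that we have not used.

The combination that matters is $\Lambda_2v^2/M_{H^+}^2$. If $M_{H^+}<252$ GeV,
it can exceed the range of Eq.~(\ref{cond}) and reduce $|b|$. The yield in
Eq.~(\ref{yield}) then decreases as $b^2$, and Eq.~(\ref{neff}) ceases to
conflict with BBN for $|b|\lesssim4.6$. The coupling vanishes for
$\Lambda_2\simeq40M_{H^+}^2/v^2$, which unitarity permits only for
$M_{H^+}\lesssim115$ GeV. Even there $\tan\beta$ is bounded if $T_R$ is above
the weak scale, because the gauge interactions then provide $S\simeq1/107$.
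This is enough for the weaker of the two bounds in Eq.~(\ref{Y}), at all masses
between $10$ keV and $2m_\mu$.

Our calculation is of leading order. Two-loop corrections to $b$ and thermal
corrections grow with the quartic couplings, and we have not computed them.
Table~\ref{steps} shows that $\Delta N_{\rm eff}$ varies roughly as the $0.4$
power of the rate, so a $20\%$ change in the rate moves it by $8\%$. This is
comparable with the margin of the $95\%$ C.L. exclusion for $|b|=5$, although
Eq.~(\ref{neff}) is itself an underestimate. The conclusions for $M_A>10$ keV
and $T_R\geq0.32$ GeV do not depend on such corrections, except for a
proportionate shift of the limits. For $T_R$ below $30$ MeV the production of
the heaviest scalars is Boltzmann suppressed, and we obtain no limit that
covers the whole mass range.

We have not excluded the range $1\ {\rm MeV}\lesssim M_A<2m_\mu$ completely.
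The cooling bound of Ref.~\cite{lella} covers roughly
$2\times10^3\lesssim\tan\beta\lesssim8\times10^6$ for $M_A\lesssim10$ MeV, and
$10^4\lesssim\tan\beta\lesssim7\times10^6$ for $M_A\sim0.1$ GeV. Our limits for
$T_R\geq0.32$ GeV fall inside these bands, so the region above the bands is
removed. What may survive is a strip between the kaon bound and the lower edge
of the bands, around $\tan\beta\sim10^3$--$10^4$. Deciding its fate requires a
supernova calculation with the couplings of this model.

Since the replacement $\Phi_2\to i\Phi_2$ interchanges $A$ and $H$,
Eqs.~(\ref{b}), (\ref{neff}), (\ref{Y}) and (\ref{xi}) also hold for a very
light $CP$-even scalar at large $\tan\beta$, and for the lightest scalar of the
inert doublet model.

\section{Conclusion}

A very light $CP$-odd scalar in the THDM cannot be hidden by taking $\tan\beta$
to infinity. Once $h\to AA$ is suppressed, the $W$ loop couples it to photons
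with the strength given in Eq.~(\ref{b}), and the early Universe produces too
much of it. Under the condition of Eq.~(\ref{cond}), the allowed range of
$\tan\beta$ becomes finite, as summarized in Table~\ref{new}. For the mass
$M_A=0.2$ GeV considered in Refs.~\cite{lighta,update} and $T_R\geq0.32$ GeV,
it is contained in $600\,|X|\lesssim\tan\beta<2.6\times10^6$. For
$M_A\lesssim1$ MeV it is empty.

\begin{table}[h]
\caption{Upper limits on the lifetime and on $\tan\beta$ in the type-I THDM.
The first two rows include the laboratory bounds and, in the second row, the
supernova bound. Below $10$ keV the exclusion is at the $95\%$ C.L. The limits
are weaker above $50$ MeV because we allow there for the largest possible
annihilation through $h$ exchange. The last column follows from
$\tau<10^7$ s.}
\begin{tabular}{cccc}
\hline
$M_A$ & $\tau$ ($T_R\geq0.32$ GeV) & $\tan\beta$ ($T_R\geq0.32$ GeV) &
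$\tan\beta$ ($T_R\geq30$ MeV)\\
\hline
$0$--$50$ keV & & all values excluded & \\
$50$ keV--$1$ MeV & & all values excluded & \\
$2$ MeV & $<10^4$ s & $<2.1\times10^6$ & $<6.7\times10^7$\\
$10$ MeV & $<400$ s & $<1.0\times10^6$ & $<1.6\times10^8$\\
$50$ MeV & $<16$ s & $<4.6\times10^5$ & $<3.6\times10^8$\\
$100$ MeV & $<400$ s & $<3.4\times10^6$ & $<5.4\times10^8$\\
$200$ MeV & $<100$ s & $<2.6\times10^6$ & $<8.1\times10^8$\\
\hline
\end{tabular}\label{new}
\end{table}

Because Eq.~(\ref{neff}) is a floor, any improvement in the measurement of
$N_{\rm eff}$ will sharpen the test of the lightest masses. The strip that
remains at higher masses lies just beyond the present sensitivity of
$K^+\to\pi^+A$.

\end{document}
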